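\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dma}{D_{\max}}
\newcommand{\Dmi}{D_{\min}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Direct proofs for non-selfadjoint Dirac operators]
{Minimal domains and Weyl solutions for non-selfadjoint Dirac
operators: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(Q)y=Jy'+Q(x)y$, where $J^*=J^{-1}=-J$ and $Q$ is an arbitrary
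locally integrable matrix function. Brown, Klaus, Malamud, Mogilevskii
and Wood proved that the minimal and maximal operators of $D(Q)$ in
$L^2(\R,\C^n)$ coincide, by reducing the question to a selfadjointness
theorem for a system of twice the size. We prove their theorem directly
from the definitions, with the classical cut-off and one elementary
inequality. No adjoint operator is used and no differential equation is
solved.

We also give short proofs of their results on $j$-selfadjointness and on
holomorphic Weyl solutions on the half-line. These need neither
extension theory nor boundary triples.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cI$ stands for $\R$ or for $\R_+=[0,\infty)$. Given
$Q\in L^1_{\loc}(\cI,\C^{n\times n})$ and a constant matrix $J$ with
$J^*=J^{-1}=-J$, consider the Dirac type expression
\begin{equation}\label{expr}
D(Q)y:=Jy'+Q(x)y .
\end{equation}
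Its maximal operator $\Dma(Q)$ acts in $L^2=L^2(\cI,\C^n)$ on the domain
\[
\dom\Dma(Q)=\{y\in L^2\cap AC_{\loc}(\cI,\C^n):\ D(Q)y\in L^2\}.
\]
Restricting $\Dma(Q)$ to functions with compact support in the interior
of $\cI$ gives the preminimal operator $\Dmi'(Q)$, whose closure is the
minimal operator $\Dmi(Q)$. A superscript $+$ marks statements that
concern only $\cI=\R_+$.

For $Q=Q^*$ the minimal operator on the line is selfadjoint and equals
the maximal one; see \cite[Sect.~8.6]{LS91} and
\cite[Theorem~3.2]{LM03}. Brown, Klaus, Malamud, Mogilevskii and Wood
showed that the equality needs no symmetry of $Q$. Our first aim is a
simpler proof of this, their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BKMMW}}]\label{main}
Let $\cI=\R$. Then $\Dmi(Q)=\Dma(Q)$ for every
$Q\in L^1_{\loc}(\R,\C^{n\times n})$.
\end{theorem}

The Lax operator of the focusing nonlinear Schr\"odinger equation had
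been treated earlier, in \cite{CGHL04} for scalar potentials and in
\cite[Theorem~4]{CG04} for symmetric matrix potentials (see also
\cite{CG06}). The argument of \cite{CG04} combines a criterion of Race
\cite{Rac85} with a unitary transformation special to that operator.

The proof in \cite{BKMMW} is the only published proof of the general
case known to us. It starts from the identity $\Dmi(Q)^*=\Dma(Q^*)$ and
uses the theory of dual pairs to restate Theorem~\ref{main} as the
selfadjointness of
\[
\begin{pmatrix}0&\Dmi(Q)\\ \Dmi(Q^*)&0\end{pmatrix}.
\]
This is the minimal operator of a symmetric $2n\times2n$ system, so the
theorem of Lesch and Malamud \cite[Theorem~3.2]{LM03} applies. That
selfadjointness result is in turn obtained from a regularity theorem for
the adjoint, followed by a cut-off argument; see
\cite[Theorem~1.6 and Corollary~1.12]{Les00}.

Our observation is that the cut-off, the last link in this chain, makes
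no use of symmetry and can be applied to \eqref{expr} itself. All that
is then missing is the closedness of $\Dma(Q)$, and this follows from
the single inequality \eqref{absorb} below. The identification of the
adjoint, the dual pairs, the doubled system and the regularity theorem
all drop out. The cut-off device is classical and we claim no novelty
for it. The closest earlier argument is the proof of
\cite[Corollary~1.12]{Les00}.

The second main result of \cite{BKMMW} concerns the half-line. Let
$\sigma$ be a conjugation in $\C^n$, that is, an antilinear isometric
involution, and put
\begin{equation}\label{conj}
(jf)(x):=\sigma f(x),\qquad f\in L^2 .
\end{equation}
A densely defined operator $A$ is $j$-symmetric if $A\subset jA^*j$, and
$j$-selfadjoint if $A=jA^*j$. Its field of regularity $\widehat\rho(A)$
consists of the points $z_0\in\C$ for which some $\eps>0$ satisfies
\begin{equation}\label{gap}
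\|(A-z_0)y\|\ge\eps\|y\|,\qquad y\in\dom A .
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{BKMMW}}]\label{weyl}
Suppose that $A=\Dmi^+(Q)$ is $j$-symmetric for a conjugation
\eqref{conj} and that $\widehat\rho(A)\ne\emptyset$. Then $n=2p$ is
even, and:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\dim\ker(\Dma^+(Q)-z)=p$ for all $z\in\widehat\rho(A)$;
\item whenever \eqref{gap} holds, there is a $2p\times p$ matrix
function $\Psi(z,\cdot)$ \textup{(}a Weyl solution\textup{)},
holomorphic in the disc $|z-z_0|<\eps$, whose columns form a basis of
$\ker(\Dma^+(Q)-z)$.
\end{enumerate}
\end{theorem}

The conjugation used in \cite{BKMMW} is of the form \eqref{conj}; see
Remark~\ref{special}. The proof given there passes through
gap-preserving $j$-selfadjoint extensions and boundary triples. Here (i)
comes from an orthogonality relation in $\C^n$, and (ii) from a
geometric series.

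Section~\ref{s2} contains the whole proof of Theorem~\ref{main} and of
its half-line analogue. In Section~\ref{s3} we compute adjoints and
deduce the criterion for $j$-selfadjointness. Section~\ref{s4} proves
Theorem~\ref{weyl}, discusses how the Weyl solution may be normalized,
and ends with potentials of bounded imaginary part.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product
and norm of $\C^n$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of
$L^2$. Inner products are linear in the first argument. For a matrix,
$|\cdot|$ is the operator norm.

\section{Minimal and maximal Dirac type operators}\label{s2}

\subsection{Operators on the whole line}

\begin{proof}[Proof of Theorem \ref{main}]
Write $D=D(Q)$.

\emph{Step 1: the graph of $\Dmi'(Q)$ is dense in that of $\Dma(Q)$.}
Let $y\in\dom\Dma(Q)$ and $\chi_k(x):=\max\{0,1-|x|/k\}$. Then
$\chi_ky$ is absolutely continuous with compact support, and
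\begin{equation}\label{leibniz}
D(\chi_ky)=\chi_kDy+\chi_k'Jy\in L^2 .
\end{equation}
Since $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and $|\chi_k'|\le1/k$, we
have $\chi_ky\to y$ and $D(\chi_ky)\to Dy$ in $L^2$.

\emph{Step 2: $\Dma(Q)$ is closed.}
Let $K$ be a compact interval of length $\ell>0$ with
$\int_K|Q|\le\frac12$. Every $u\in\dom\Dma(Q)$ satisfies
$|u'|=|Ju'|\le|Du|+|Q||u|$, and therefore
\begin{equation}\label{absorb}
\max_K|u|\le\min_K|u|+\int_K|u'|
\le\ell^{-1/2}\|u\|+\ell^{1/2}\|Du\|+\tfrac12\max_K|u| .
\end{equation}
Move the last term to the left. As finitely many such $K$ cover any
compact interval, convergence in the graph norm forces locally uniform
convergence.

Now let $y_k\in\dom\Dma(Q)$, with $y_k\to y$ and $Dy_k\to f$ in $L^2$.
By \eqref{absorb} for $u=y_k-y_l$, the sequence $y_k$ converges locally
uniformly to a representative of $y$. Hence
\[
J\bigl(y(x)-y(0)\bigr)=\lim_{k\to\infty}\int_0^x(Dy_k-Qy_k)
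=\int_0^x(f-Qy).
\]
Thus $y\in AC_{\loc}$ and $Dy=f$.

Together the two steps say that the closure of $\Dmi'(Q)$ is $\Dma(Q)$.
\end{proof}

\begin{remark}
The Hilbert space structure played no role. With H\"older's inequality
in \eqref{absorb}, the proof works in $L^r(\R,\C^n)$ for
$1\le r<\infty$. It also covers every invertible matrix $J$, since one
may apply it to $J^{-1}D$.
\end{remark}

\subsection{Operators on the half-line}
For a subspace $\Theta\subseteq\C^n$, let $D^+_\Theta(Q)$ be $\Dma^+(Q)$
with the boundary condition $y(0)\in\Theta$.

\begin{corollary}[{cf.\ \cite[Theorem 3.7(i)]{BKMMW}}]\label{half}
The operator $D^+_\Theta(Q)$ is closed, and the functions of bounded
support in its domain form a core. Moreover, $y(0)=0$ for every
$y\in\dom\Dmi^+(Q)$.
\end{corollary}

\begin{proof}
Both steps above apply on $\R_+$. They preserve the boundary condition,
because $\chi_k(0)=1$ in Step~1 and $y_k(0)\to y(0)$ in Step~2. Finally,
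the closed operator $D^+_{\{0\}}(Q)$ extends the preminimal operator,
and hence extends $\Dmi^+(Q)$.
\end{proof}

\section{Adjoint operators and $j$-selfadjointness}\label{s3}

\subsection{The Lagrange identity and the adjoint}
The two lemmas of this subsection follow the standard arguments for
symmetric systems (see \cite{LS91,Wei87}). We include the proofs to keep
the paper self-contained.

Let $Y$ be the fundamental matrix defined by $D(Q)Y=0$ and $Y(0)=I_n$.
Both $Y$ and $Y^{-1}$ are locally absolutely continuous, and
\begin{equation}\label{var}
D(Q)(Yc)=JYc',\qquad c\in AC_{\loc}(\cI,\C^n).
\end{equation}
By a test function we mean a smooth $\C^n$-valued function with compact
support in the interior of $\cI$. By \eqref{var},
$Yc\in\dom\Dmi'(Q)$ for every test function $c$. Likewise
$\chi_1Yh\in\dom\Dma(Q)$ for every $h\in\C^n$, so
\begin{equation}\label{onto}
\{y(0):\ y\in\dom\Dma(Q)\}=\C^n .
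\end{equation}

\begin{lemma}\label{lag}
If $y\in\dom\Dma(Q)$ and $v\in\dom\Dma(Q^*)$, then
\begin{equation}\label{lagrange}
(D(Q)y,v)-(y,D(Q^*)v)=
\begin{cases}
0,&\cI=\R,\\
-\langle Jy(0),v(0)\rangle,&\cI=\R_+ .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The function $W=\langle Jy,v\rangle$ has the integrable derivative
$\langle D(Q)y,v\rangle-\langle y,D(Q^*)v\rangle$. So $W$ has a limit at
each infinite end of $\cI$, and this limit is zero because $W$ is itself
integrable. Now integrate $W'$ over $\cI$.
\end{proof}

\begin{lemma}\label{adj}
The operator $\Dmi(Q)$ is densely defined, and $\Dmi(Q)^*=\Dma(Q^*)$.
\end{lemma}

\begin{proof}
Suppose that $v,g\in L^2$ satisfy $(D(Q)y,v)=(y,g)$ for all
$y\in\dom\Dmi'(Q)$. Taking $y=Yc$ with a test function $c$ gives
\[
-\int_{\cI}\langle c',Y^*Jv\rangle=\int_{\cI}\langle c,Y^*g\rangle .
\]
So $Y^*Jv$ has the distributional derivative $Y^*g\in L^1_{\loc}(\cI)$.
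Hence $Y^*Jv$, and with it $v$, has a representative in
$AC_{\loc}(\cI,\C^n)$. Since $(Y^*)'J=Y^*Q^*$, we get
$Y^*g=(Y^*Jv)'=Y^*D(Q^*)v$, that is, $g=D(Q^*)v$.

The case $v=0$ shows that $\dom\Dmi'(Q)$ is dense. The general case
shows that $\Dmi(Q)^*\subset\Dma(Q^*)$. The opposite inclusion is
\eqref{lagrange} for $y\in\dom\Dmi'(Q)$.
\end{proof}

On the half-line, the adjoint of $D_\Theta^+(Q)\supset\Dmi^+(Q)$ is
therefore a restriction of $\Dma^+(Q^*)$. By \eqref{onto} and
\eqref{lagrange} it is
\begin{equation}\label{adjtheta}
D^+_\Theta(Q)^*=D^+_{(J\Theta)^\perp}(Q^*).
\end{equation}
In particular the closed operators $\Dmi^+(Q)$ and $D^+_{\{0\}}(Q)$ have
the same adjoint, so they are equal.

\subsection{$j$-symmetric Dirac type operators}

\begin{theorem}\label{jsa}
Let $j$ be given by \eqref{conj}. The following are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\Dmi(Q)$ is $j$-symmetric;
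\item $\sigma J\sigma=J$ and $\sigma Q^*(x)\sigma=Q(x)$ a.e.\ on $\cI$;
\item $j\Dmi(Q)^*j=\Dma(Q)$.
\end{enumerate}
For $\cI=\R$ they hold if and only if $\Dmi(Q)$ is $j$-selfadjoint.
\end{theorem}

\begin{proof}
By Lemma~\ref{adj}, $j\Dmi(Q)^*j$ is the maximal operator of the
expression $D_1y=J_1y'+Q_1y$, where $J_1=\sigma J\sigma$ and
$Q_1=\sigma Q^*\sigma$. So (ii) implies (iii), and clearly (iii) implies
(i).

If (i) holds, then $D_1(Yc)=D(Q)(Yc)$ for every test function $c$, that
is,
\[
(D_1Y)c+J_1Yc'=JYc'\quad\text{a.e.}
\]
Choosing $c$ constant on a given compact interval in the interior of
$\cI$, we find that $D_1Y=0$ a.e. The same identity then gives $J_1=J$.
Finally $(Q_1-Q)Y=D_1Y-D(Q)Y=0$, which proves (ii).

On the line, Theorem~\ref{main} turns (iii) into the definition of
$j$-selfadjointness.
\end{proof}

\begin{remark}\label{special}
The setting of \cite{BKMMW} is $n=2p$,
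\[
J=i\begin{pmatrix}I_p&0\\0&-I_p\end{pmatrix},\qquad
\sigma\begin{pmatrix}h_1\\h_2\end{pmatrix}
=\begin{pmatrix}\overline{h_2}\\ \overline{h_1}\end{pmatrix}.
\]
In terms of the $p\times p$ blocks of $Q$, condition (ii) becomes
$Q_{22}=Q_{11}^\top$, $Q_{12}=Q_{12}^\top$ and $Q_{21}=Q_{21}^\top$.
Thus Theorem~\ref{jsa} contains \cite[Theorem~3.2]{BKMMW}. The necessity
of these relations is proved there under the additional assumption
$Q\in L^2_{\loc}$.
\end{remark}

\section{Weyl solutions on the half-line}\label{s4}

In this section $A:=\Dmi^+(Q)$ and $T:=\Dma^+(Q)$. Recall that
$A^*=\Dma^+(Q^*)$.

\subsection{The number of square integrable solutions}
Put
\[
L_z(Q):=\{y(0):\ y\in\ker(\Dma^+(Q)-z)\}\subseteq\C^n .
\]
A solution is determined by its initial value, so
$\dim L_z(Q)=\dim\ker(T-z)$. The next statement requires no symmetry.

\begin{proposition}\label{dual}
If $z\in\widehat\rho(A)$, then $JL_z(Q)=L_{\bar z}(Q^*)^\perp$. In
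particular,
\begin{equation}\label{sum}
\dim L_z(Q)+\dim L_{\bar z}(Q^*)=n .
\end{equation}
\end{proposition}

\begin{proof}
Let $h\in\C^n$, and use \eqref{onto} to choose $u\in\dom T$ with
$u(0)=h$. By \eqref{lagrange},
\[
((T-z)u,v)=-\langle Jh,v(0)\rangle,\qquad v\in\ker(A^*-\bar z).
\]
If $h\in L_z(Q)$, we may take $u\in\ker(T-z)$, and so
$Jh\perp L_{\bar z}(Q^*)$.

Conversely, let $Jh\perp L_{\bar z}(Q^*)$. Then $(T-z)u$ is orthogonal
to $\ker(A^*-\bar z)$. It therefore lies in $\ran(A-z)$, which is closed
because $A$ is closed and $z\in\widehat\rho(A)$. Write $(T-z)u=(A-z)w$.
Then $u-w\in\ker(T-z)$, and $(u-w)(0)=h$ by Corollary~\ref{half}.
\end{proof}

\subsection{The Weyl solution of a $j$-symmetric operator}

\begin{proof}[Proof of Theorem \ref{weyl}]
(i) By Theorem~\ref{jsa}, $T=jA^*j$. Hence $j$ maps $\ker(T-z)$ onto
$\ker(A^*-\bar z)$, and
\begin{equation}\label{sigmaL}
L_{\bar z}(Q^*)=\sigma L_z(Q).
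\end{equation}
The two terms in \eqref{sum} are thus equal.

(ii) The closed operator $B:=jAj$ satisfies $B^*=T$ and
$\|(B-\bar z_0)v\|\ge\eps\|v\|$. Let $G$ be the inverse of $B-\bar z_0$
on its closed range, extended by zero on the orthogonal complement, and
put $R:=G^*$. Then $((B-\bar z_0)v,Rf)=(v,f)$ for all $v\in\dom B$ and
$f\in L^2$. So $R$ maps $L^2$ into $\dom T$, and
\begin{equation}\label{right}
(T-z_0)R=I,\qquad \|R\|\le1/\eps .
\end{equation}
Let the columns of the $2p\times p$ matrix function $\Psi_0$ be a basis
of $\ker(T-z_0)$. With operators acting column by column, define
\[
\Psi(z,\cdot):=\bigl(I-(z-z_0)R\bigr)^{-1}\Psi_0
=\sum_{m\ge0}(z-z_0)^mR^m\Psi_0,\qquad |z-z_0|<\eps .
\]
Applying $T-z_0$ to $\Psi=\Psi_0+(z-z_0)R\Psi$ gives $T\Psi=z\Psi$. The
$p$ columns of $\Psi$ are linearly independent, being the images of
those of $\Psi_0$ under an invertible operator. The disc lies in
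$\widehat\rho(A)$ by \eqref{gap}, so by (i) they form a basis of
$\ker(T-z)$.

Both $\Psi$ and $T\Psi=z\Psi$ are holomorphic with values in $L^2$. By
\eqref{absorb}, $\Psi(z,x)$ is then also holomorphic in $z$ for each
fixed $x\ge0$.
\end{proof}

\begin{remark}
Part (i) is a concrete form of the relation
$\dim(\dom jA^*j/\dom A)=2\dim\ker(A^*-\bar z)$, which goes back to
Zhikhar \cite{Zhi59}; see also \cite[Sect.~III.5]{EE87}. Perturbing a
right inverse, as in (ii), is a standard device of Fredholm theory. For
the focusing Lax operator with $p=1$, Weyl solutions were first obtained
in \cite[Theorem~5.4]{CGHL04}.
\end{remark}

In the extended version \cite[Theorem~4.7]{BKMMW}, the Weyl solution is
normalized by a $j$-selfadjoint boundary condition. Such a condition can
be written down explicitly.

\begin{corollary}\label{normal}
Under the assumptions of Theorem~\ref{weyl}, let
$z_0\in\widehat\rho(A)$. Choose $\Psi_0$ as above so that $\Psi_0(0)$
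has orthonormal columns, and put $C:=\Psi_0(0)^*$. Then the restriction
$\widetilde A$ of $T$ defined by $Cy(0)=0$ is a $j$-selfadjoint
extension of $A$ with $z_0\in\rho(\widetilde A)$. For
$z\in\rho(\widetilde A)$,
\begin{equation}\label{gamma}
\Psi_+(z,\cdot):=\Psi_0+(z-z_0)(\widetilde A-z)^{-1}\Psi_0
\end{equation}
is the unique square integrable $2p\times p$ solution of
$D(Q)\Psi_+=z\Psi_+$ with $C\Psi_+(z,0)=I_p$. It is holomorphic in
$\rho(\widetilde A)$.
\end{corollary}

\begin{proof}
Let $L=L_{z_0}(Q)$. Then $\widetilde A=D_\Theta^+(Q)$ with
$\Theta=\ker C=L^\perp$. As $J$ is unitary and $\sigma$ is antiunitary,
Proposition~\ref{dual} and \eqref{sigmaL} give
\[
(J\Theta)^\perp=JL=(\sigma L)^\perp=\sigma\Theta .
\]
By \eqref{adjtheta} and Theorem~\ref{jsa},
$\widetilde A^*=D^+_{\sigma\Theta}(Q^*)=j\widetilde Aj$.

Since $\C^n=\Theta\oplus L$, we have
$\dom T=\dom\widetilde A\dotplus\ker(T-z_0)$. The operator $T-z_0$ is
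onto by \eqref{right}, so the closed operator $\widetilde A-z_0$ is
bijective.

The function \eqref{gamma} is holomorphic, is annihilated by $T-z$, and
satisfies $C\Psi_+(z,0)=C\Psi_0(0)=I_p$. The difference of two solutions
with this normalization has its columns in
$\ker(\widetilde A-z)=\{0\}$.
\end{proof}

\begin{remark}
(i) Formula \eqref{gamma} is the familiar formula for a $\gamma$-field.
We do not assert that $\rho(\widetilde A)$ contains the whole disc
$|z-z_0|<\eps$. The existence of an extension with that property is a
separate result, \cite[Proposition~2.27]{BKMMW}, which we neither use
nor reprove.

(ii) One can also choose a single Weyl solution that is holomorphic on
all of $\widehat\rho(A)$. By Theorem~\ref{weyl}, the spaces $L_z(Q)$
form a holomorphic vector bundle over $\widehat\rho(A)$, with local
frames $\Psi(z,0)$. Every holomorphic vector bundle on a non-compact
Riemann surface is holomorphically trivial \cite[Theorem~30.4]{For81}.
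Applied to each component of $\widehat\rho(A)$, this gives a global
frame $F(z)$. Locally $F(z)=\Psi(z,0)H(z)$ with $H$ holomorphic and
invertible. So the solution with initial value $F(z)$ is locally
$\Psi(z,\cdot)H(z)$, and it has the required properties.
\end{remark}

\subsection{Potentials with bounded imaginary part}
Proposition~\ref{dual} also gives the dimension formulas of
\cite[Proposition~4.11]{BKMMW}. Let $\kappa_\pm:=\dim\ker(J\pm iI_n)$.
These are the multiplicities of the eigenvalues $\pm1$ of the Hermitian
matrix $iJ$.

\begin{corollary}
Suppose that $V:=(Q-Q^*)/2i$ satisfies
$\alpha I_n\le V(x)\le\beta I_n$ a.e., with $\alpha,\beta\in\R$. Then
\[
\bigl(\dim\ker(T-z),\ \dim\ker(A^*-\bar z)\bigr)=
\begin{cases}
(\kappa_+,\kappa_-),&\im z>\beta,\\
(\kappa_-,\kappa_+),&\im z<\alpha .
\end{cases}
\]
\end{corollary}

\begin{proof}
Since $V$ is bounded, $A^*=T-2iV$. Taking $v=y$ in \eqref{lagrange}, we
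get
\begin{equation}\label{imag}
2\im(Ty,y)-2(Vy,y)=\langle iJy(0),y(0)\rangle,\qquad y\in\dom T .
\end{equation}
Let $\im z>\beta$. For $y\in\dom A$ the right-hand side vanishes, so
$|((A-z)y,y)|\ge(\im z-\beta)\|y\|^2$ and $z\in\widehat\rho(A)$.

By \eqref{imag}, the form $\langle iJh,h\rangle$ is positive definite on
$L_z(Q)$. By the same identity for $Q^*$, it is negative definite on
$L_{\bar z}(Q^*)$. These spaces therefore have dimensions at most
$\kappa_+$ and $\kappa_-$ respectively, and \eqref{sum} forces equality
in both bounds. For $\im z<\alpha$ the argument is the same with the
signs reversed.
\end{proof}

\end{document}
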